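\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mon}{mon}
\numberwithin{equation}{section}

\begin{document}

\title[Polylogarithmic Bohnenblust--Hille constants]{Polylogarithmic Bohnenblust--Hille constants for the small coefficients of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bohnenblust--Hille inequality bounds the $\ell_{2m/(m+1)}$-norm of the coefficients of an $m$-homogeneous polynomial on $\C^n$ by a constant $D_m$ times its supremum on the polydisc. The best published bounds for $D_m$ are powers of $m$. We prove that a power of $\log m$ suffices once at most $m^{Cm}$ coefficients are set aside, where $C$ is absolute and $n$ is arbitrary. Consequently the inequality holds with a polylogarithmic constant for every polynomial whose $L_2$-norm is at most $m^{-C}$ times its supremum. The proof combines random restrictions with a small transport on the torus and an estimate for subharmonic functions.
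\end{abstract}

\maketitle

\section{Introduction and main results}

In 1931 Bohnenblust and Hille \cite{BH} solved Bohr's absolute convergence problem for Dirichlet series by extending Littlewood's $4/3$-inequality to all degrees. For each $m$ there is a least constant $D_m$ such that every $m$-homogeneous polynomial $P(z)=\sum_{|\alpha|=m}c_\alpha z^\alpha$, in any number $n$ of complex variables, satisfies
\begin{equation}\label{BH}
\Big(\sum_{|\alpha|=m}|c_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\le D_m\|P\|_\infty ,
\qquad \|P\|_\infty=\sup_{z\in\DD^n}|P(z)| .
\end{equation}
The exponent cannot be lowered, and the applications depend on how fast $D_m$ grows.

The original argument gives a superexponential bound. Defant and Frerick \cite{DF} showed that $D_m\le C^m$; see also \cite{DFOOS}. Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} obtained $D_m\le\exp(C\sqrt{m\log m})$, and for $m$-linear forms the bound $Cm^{(1-\gamma)/2}$, where $\gamma$ is Euler's constant. Recently Pellegrino and Teixeira \cite{PT} proved that $D_m$ grows at most polynomially and that $\liminf D_m\ge2$. In \cite{PT2} they describe their upper bound as being of order $\sqrt m$ up to a subpower factor. Polynomial bounds on the Boolean cube followed in \cite{Iv,STV}. Whether $(D_m)$ is bounded is open.

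The polynomial bounds come from reducing the degree by a fixed ratio about $\log m$ times, at the price of a constant factor each time. Our first main result shows that this price need not be paid on the small coefficients.

\begin{Thm}\label{main}
There is a constant $C\ge1$ such that for all $m\ge2$, all $n$ and every $m$-homogeneous polynomial $P=\sum c_\alpha z^\alpha$ on $\C^n$,
\[
\Big(\sum_{|c_\alpha|\le m^{-Cm}\|P\|_\infty}|c_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\le C(\log 2m)^C\,\|P\|_\infty .
\]
\end{Thm}

By Parseval's identity the sum omits at most $m^{2Cm}$ coefficients, however large $n$ is. As far as we know, no bound below a power of $m$ has been published for this sum. The omitted coefficients are controlled by the norm $\|P\|_2$ of $L_2(\T^n)$, which gives our second main result.

\begin{Thm}\label{mainII}
There is a constant $C\ge1$ such that for all $m\ge2$, all $n$ and every $m$-homogeneous polynomial $P=\sum c_\alpha z^\alpha$ on $\C^n$,
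\[
\Big(\sum_{|\alpha|=m}|c_\alpha|^{\frac{2m}{m+1}}\Big)^{\frac{m+1}{2m}}\le C(\log 2m)^C\,\|P\|_\infty+m^C\|P\|_2 .
\]
\end{Thm}

We make four comments on these theorems.

\vspace{2mm}
\noindent{\bf (1)} The results fall short of deciding whether $(D_m)$ is bounded, and they do not improve the known bound for $D_m$ itself. Theorem \ref{mainII} reproves polynomial growth and locates the difficulty: growth faster than a fixed power of $\log m$ can only come from polynomials with $\|P\|_2\ge m^{-C}\|P\|_\infty$.

\vspace{2mm}
\noindent{\bf (2)} An $m$-linear form on $\C^n\times\dots\times\C^n$ is an $m$-homogeneous polynomial in $mn$ variables with the same coefficients and the same norm. So both theorems hold for complex multilinear forms.

\vspace{2mm}
\noindent{\bf (3)} In the applications to Sidon constants and Bohr radii the small coefficients are the ones that matter. Indeed, the coefficients omitted in Theorem \ref{main} have absolute sum at most $m^{Cm}\|P\|_\infty$. H\"older's inequality for the others gives, with a larger $C$,
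\[
\sum_{|\alpha|=m}|c_\alpha|\le C(\log 2m)^C\sqrt{\frac{n^{m-1}}{(m-1)!}}\;\|P\|_\infty\qquad(n\ge m^C).
\]
By \cite[Lemma 3.2]{DF06} the same constant bounds the unconditional basis constant $\chi_{\mon}(\mathcal P(^mX_n))$ of the monomials, for every $n$-dimensional space $X_n$ with a $1$-unconditional basis.

\vspace{2mm}
\noindent{\bf (4)} We estimate the entropy of a random multi-index while the variables are fixed one at a time in random order. Random splitting of the variables is the device of \cite{PT}, and its use for entropy is familiar from work on the Fourier entropy--influence conjecture \cite{KKLMS}. Hypercontractivity enters as in \cite{Ba,DF}, and we use the monotone transport known from \cite{Ta,Mc}. The new point is the following. Fixing a variable reveals information on the multi-index, and this is the loss at each scale. For most variables a tiny rotation of the chosen value erases nearly all of that information. A polynomial that is bounded, and not too small at a point, cannot decrease much under tiny rotations, so all these losses are replaced by a single one.

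\vspace{2mm}
The estimate for rotations is proved in section 3. Sections 4 and 5 contain the entropy argument, and section 6 collects the results.

\section{Further preliminaries}

The circle $\T$ carries its normalized measure, and $\hat\psi(a)$ is the $a$th coefficient of a polynomial $\psi$ in one variable. Weissler's inequality \cite[Corollary 2.1]{We} states that
\begin{equation}\label{We}
\sum_{a\ge0}(1+\kappa)^{-a}|\hat\psi(a)|^2\le\|\psi\|_p^2,\qquad p=\frac2{1+\kappa},\quad\kappa\ge0 .
\end{equation}
For $p=1$ it extends to several variables \cite{Ba}: if $F=\sum b_\xi u^\xi$, then $\sum2^{-|\xi|}|b_\xi|^2\le\|F\|_1^2$. We also need Burbea's inequality \cite{Bu}, which for integers $s\ge1$ reads $\sum_a\binom{a+s-1}{a}^{-1}|\hat\psi(a)|^2\le\|\psi\|_{2/s}^2$. With $s=9$ it gives
\begin{equation}\label{Bu}
|\psi(0)|^2+(m+1)^{-8}\|\psi-\psi(0)\|_2^2\le\|\psi\|_p^2\qquad(\deg\psi\le m,\ p\ge2/9).
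\end{equation}

\begin{Lem}\label{grad}
If $F=\sum b_\xi u^\xi$ is bounded by $1$ on the polydisc, then
\[
\sum_j\Big(\sum_\xi\xi_j^2\,8^{1-|\xi|}|b_\xi|^2\Big)^{1/2}\le2 .
\]
\end{Lem}

\begin{proof}
Cauchy's estimate gives $\sum_j|\partial_jF(u/2)|\le2$ for $u$ on the torus. Integrate, and apply the several-variable form of \eqref{We} to each $\partial_jF(u/2)$.
\end{proof}

We write $H(X\mid Y)$ for conditional Shannon entropy and $I$ for mutual information, with natural logarithms. For a probability density $\rho$ on $\T$ let $\Ent\rho=\int\rho\log\rho\ge0$. The following facts are standard \cite{CT}.
\begin{itemize}
\item[(E1)] If $Q(\cdot\mid Y)\ge0$ has total mass at most $1$, then $H(X\mid Y)\le\E\log(1/Q(X\mid Y))$. In particular, the weights $2^{-|\xi|}$ show that a random multi-index $\xi$ has entropy at most $\E|\xi|\log2$ given its support.
\item[(E2)] (Han's inequality) If $|V|=k\ge2$, then $(k-1)H(X_V)\le\sum_{j\in V}H(X_{V\setminus j})$.
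\item[(E3)] If $X,Y$ are $\mathcal F$-measurable and $y\in\T$ has density $\rho$ given $\mathcal F$, then $H(X\mid Y)\le H(X\mid Y,y)+\E\Ent\rho$.
\end{itemize}

\begin{Lem}\label{loo}
Let $\xi=(\xi_j)_{j\in V}$ be a random multi-index. For each $j$ let $\phi_j\in\{0,1\}$ be a function of $\xi_{V\setminus j}$, and put $M=\{j:\xi_j\ne0,\ \phi_j=0\}$. Then for $0<\tau\le1/2$,
\[
\sum_jH(\xi_j\mid\xi_{V\setminus j})\le H(M)+\E\sum_j\phi_j\Big(\xi_j\log\frac1\tau+2\tau\Big)+3\,\E|\xi|+1 .
\]
\end{Lem}

\begin{proof}
Put $\beta_j=1_M(j)$ and $\beta_j'=\phi_j1_{\{\xi_j\ne0\}}$. By (E1), the $j$th term on the left is at most
\[
H(\beta_j\mid\xi_{V\setminus j})+H(\beta'_j\mid\xi_{V\setminus j})+\E\xi_j\log2 .
\]
When $\phi_j=1$, give the values $1,0$ of $\beta_j'$ the weights $\tau,1-\tau$. This bounds the middle term by $\E\phi_j(\xi_j\log(1/\tau)+2\tau)$.

Now order $V$, and let $w$ be the binary word $(\beta_j)_{j\in\supp\xi}$. Giving a word of length $d$ the weight $2^{-2d-1}$ shows that $H(w)\le(2\E|\xi|+1)\log2$. Moreover,
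\[
H(\beta_j\mid\xi_{V\setminus j})\le H(\beta_j\mid\xi_{<j})\le H(\beta_j\mid\xi_{<j},w)+I(\xi_j;w\mid\xi_{<j})+H(\beta_j\mid\xi_{\le j}).
\]
The pair $(\xi_{<j},w)$ determines $\beta_{<j}$. Hence the three terms on the right have sums at most $H(M)$, $H(w)$ and $\E|\xi|\log2$, respectively. Finally, $4\log2<3$.
\end{proof}

\begin{Lem}\label{transport}
Let $z=e^{i\theta}$, $0\le\theta<2\pi$, have a continuous density $\rho$, and put $v=\int_0^\theta(\rho(e^{it})-1)\,dt$. For $0<\varepsilon<1$ the point $ze^{i(1-\varepsilon)v}$ has a density $\tilde\rho$ with $\Ent\tilde\rho\le\varepsilon\Ent\rho$.

If $\rho=|\psi|^p/\|\psi\|_p^p$ with $0<p\le2$, and $\|\psi-\psi(0)\|_2\le\eta|\psi(0)|$ with $\eta\le1$, then $|v|\le12\pi\eta$.
\end{Lem}

\begin{proof}
The map $\theta\mapsto\theta+(1-\varepsilon)v$ is an increasing bijection of $[0,2\pi]$ with derivative $\varepsilon+(1-\varepsilon)\rho$. By concavity of the logarithm,
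\[
\Ent\tilde\rho=\int\rho\log\frac{\rho}{\varepsilon+(1-\varepsilon)\rho}\le\varepsilon\Ent\rho .
\]
For the second claim let $\psi(0)=1$. Then $\int\big||\psi|^p-1\big|\le\int\big||\psi|^2-1\big|\le3\eta$ and $\|\psi\|_p\ge1$. Hence $\|\rho-1\|_1\le6\eta$.
\end{proof}

From now on $m\ge21$ and $L=\log m$, so that $\log L\ge1$. The letter $B$ denotes a large absolute constant, fixed at the end of section 5. The letter $C$ denotes absolute constants that do not depend on $B$ and may change from line to line.

\section{A fundamental estimate for small rotations}

The next lemma is a Remez-type estimate. What matters is that the factor in front of $u(0)$ tends to $1$ as $R$ grows.

\begin{Lem}\label{subh}
Let $u$ be subharmonic on $\C$, with $u(0)>-\infty$ and $u\le0$ on $\{|\zeta|\le R\}$, where $R\ge16$. Then for $0<\eta\le1/2$,
\[
\frac1\eta\int_{1-\eta}^1u(t)\,dt\ge\Big(1+\frac{C\log(1/\eta)}{\log R}\Big)u(0).
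\]
\end{Lem}

\begin{proof}
By the Riesz decomposition \cite{Ra}, on the disc $\{|\zeta|<R\}$ we have $-u=h+\int G(\cdot,a)\,d\sigma(a)$. Here $h\ge0$ is harmonic, $\sigma$ is a positive measure, and
\[
G(\zeta,a)=\log\frac{|R^2-\bar a\zeta|}{R|\zeta-a|}.
\]
The function $h$, and $G(\cdot,a)$ for $|a|\ge\sqrt R$, are nonnegative and harmonic on $\{|\zeta|<\sqrt R\}$. By Harnack's inequality their values on $[0,1]$ are at most $1+2/(\sqrt R-1)$ times their values at $0$.

If $0<|a|<\sqrt R$, then $G(t,a)\le G(0,a)+\log(2|a|/|t-a|)$. The mean of the last term over $[1-\eta,1]$ is at most $\log4$ when $|a|\ge2$, and at most $\log(8e/\eta)$ when $|a|<2$. Since $G(0,a)\ge\frac12\log R$, the claim follows by integrating against $\sigma$, which has no atom at $0$.
\end{proof}

\begin{Lem}\label{stable}
Let $g$ be a polynomial of degree at most $m$ with values in a Hilbert space, such that $\|g\|\le2$ on $\T^d$, and put $x=\log(1/\|g\|)$. Let $\lambda\ge BL$, let $z\in\T^d$ with $g(z)\ne0$, and let $v\in\mathbb R^d$ with $\|v\|_\infty\le12\pi e^{-\lambda/8}$. Then
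\[
L\int_0^{1/L}x\big(ze^{i(1-\varepsilon)v}\big)\,d\varepsilon\le(1+\delta)(x(z)+2),\qquad\delta=\frac{C\log L}{\lambda}\le1 .
\]
\end{Lem}

\begin{proof}
Put $R=e^{\lambda/16}$. If $B\ge64$, then $R\|v\|_\infty\le1/m$. For $|\zeta|\le R$ the point $ze^{i\zeta v}$ therefore lies in the closed polydisc of radius $e^{1/m}$, on which $\|g\|\le2e$. Apply Lemma \ref{subh} with $\eta=1/L$ to the subharmonic function $u(\zeta)=\log(\|g(ze^{i\zeta v})\|/2e)$. We have $\delta\le1$ for $B$ large.
\end{proof}

\section{Random restrictions and entropy}

Fix $P=\sum c_\alpha z^\alpha$ of degree at most $m$ with $\|P\|_\infty\le1$. After adding unused variables we may assume that $n=mr$ with $r$ an integer. For $V\subset\{1,\dots,n\}$ write
\[
P(z)=\sum_{\xi\in\mathbb N_0^V}P_\xi(z_{V^c})\,z_V^\xi .
\]
On the torus we have $\sum_\xi|P_\xi|^2\le1$.

Let $\alpha$ be a random multi-index with law $\nu$. We assume that there are integers $\lambda=\lambda(\alpha)$ and a number $b\ge0$ such that
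\begin{equation}\label{adm}
\lambda(\alpha)\ge BL\qquad\text{and}\qquad\nu(\alpha)\le e^{\lambda(\alpha)+b}|c_\alpha|^2 .
\end{equation}

Independently of $\alpha$, choose a uniformly random ordering $j_n,j_{n-1},\dots,j_1$ of the variables. Put
\[
V_k=\{j_1,\dots,j_k\},\qquad\xi^k=\alpha_{V_k},\qquad N_k=|\supp\xi^k| .
\]
For $k=n,n-1,\dots,r+1$, step $k$ assigns a value $z_{j_k}\in\T$. Before this step $z$ is defined on $V_k^c$, and we write $\cZ_k$ for the data $(j_n,\dots,j_{k+1};z_{V_k^c})$.

For $j\in V_k$ consider the polynomial in one variable
\[
\psi_{k,j}(u)=\sum_{a\ge0}P_{(\alpha_{V_k\setminus j},\,a)}(z_{V_k^c})\,u^a .
\]
Call $j$ \emph{hard at time $k$} if $\alpha_{V_k\setminus j}\ne0$ and
\[
\|\psi_{k,j}-\psi_{k,j}(0)\|_2>e^{-\lambda/8}|\psi_{k,j}(0)| .
\]
Step $k$ is \emph{void} if $N_{k-1}=0$, it is \emph{hard} if $j_k$ is hard at time $k$, and otherwise it is \emph{soft}. In these three cases put $\gamma_k=0$, $1$ and $1/L$, respectively.

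In a void step let $\kappa_k=0$ and $\rho_k=1$. In the other steps, with $\psi=\psi_{k,j_k}$, let
\[
\kappa_k=\frac{8\gamma_k}{N_{k-1}},\qquad p=\frac2{1+\kappa_k},\qquad\rho_k=\frac{|\psi|^p}{\|\psi\|_p^p},
\]
so that
\begin{equation}\label{psi}
|\psi|^2=\|\psi\|_p^2\,\rho_k^{1+\kappa_k}.
\end{equation}
Now choose $z_{j_k}$ with density $\rho_k$. Note that $\hat\psi(\alpha_{j_k})=P_{\xi^k}(z)$ and $\psi(z_{j_k})=P_{\xi^{k-1}}(z)$. By induction these numbers are almost surely nonzero, so the construction is well defined.

Two quantities measure the losses:
\[
\cD=\sum_{k=r+1}^n\frac n{k-1}\,\E\big[\alpha_{j_k}1_{\{\text{step $k$ hard}\}}\big],\qquad
\cJ=\sum_{k=r+1}^n\frac n{k-1}\,\E[\gamma_k\Ent\rho_k].
\]
Both are finite. Since $\E\alpha_{j_k}\le m/n$ and $\sum_{k>r}\frac1{k-1}\le2L$, we have $\cD\le2mL$. We shall also use the random sums
\[
U_k=\sum_{i>k}\kappa_i\alpha_{j_i},\qquad S_k=\sum_{i>k}\kappa_i\log\rho_i(z_{j_i}),
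\]
and we write $S_k^\pm$ for the positive and negative parts of $S_k$.

Given $\alpha$ and the steps $n,\dots,i$, the mean of $N_k$ is $\frac k{i-1}N_{i-1}$ for $k<i$. Therefore
\begin{equation}\label{moments}
\frac nk\,\E[N_kU_k]\le8(\cD+2m),\qquad m\,\E[N_rS_r]=8\cJ .
\end{equation}
Since $\kappa_i\le8$, we have $\int\rho_i^{1-\kappa_i/8}\le1$. So $e^{-S_k/8}$ has mean at most $1$ given $\alpha$ and the ordering, and
\begin{equation}\label{negative}
\E[S_k^-\mid\alpha,\text{ ordering}]\le8 .
\end{equation}

The first lemma says that condition \eqref{adm} survives the restrictions, up to a weight.

\begin{Lem}\label{dom}
Fix the ordering, an integer $\lambda_0$ and $r\le k\le n$. For every measurable $\Phi(\xi,z)\ge0$ with $\Phi(0,\cdot)=0$,
\[
\E\big[1_{\{\lambda=\lambda_0\}}e^{S_k-U_k}\Phi(\xi^k,z)\big]\le e^{\lambda_0+b}\sum_{\xi\in\mathbb N_0^{V_k}}\int_{\T^{V_k^c}}\Phi(\xi,z)|P_\xi(z)|^2\,dz .
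\]
\end{Lem}

\begin{proof}
For $k=n$ this is \eqref{adm}. Suppose that it holds for $k$, and let $\Phi$ be given at time $k-1$. For fixed $\lambda_0$, the objects $\psi$, $\kappa=\kappa_k$ and $\rho=\rho_k$ depend only on $\xi'=\xi^{k-1}$ and $z_{V_k^c}$. Apply the hypothesis to
\[
\tilde\Phi((\xi',a),z)=e^{-\kappa a}\int_\T\Phi(\xi',(z,u))\,\rho(u)^{1+\kappa}\,du ,
\]
taken to be $0$ if $\xi'=0$ or $\psi=0$. The left side is then the one we want. On the right side, \eqref{We} and \eqref{psi} give
\[
\sum_ae^{-\kappa a}|\hat\psi(a)|^2\rho(u)^{1+\kappa}\le|\psi(u)|^2 . \qedhere
\]
\end{proof}

Next we erase most of the information revealed by the soft steps. Fix a starting time $s$ with $r\le s\le n$, and $0<\varepsilon\le1/L$. If $k\le s$ and step $k$ is soft, let $v_{j_k}$ be the number attached to $z_{j_k}$ and $\rho_k$ in Lemma \ref{transport}. For all other steps let $v_{j_k}=0$. Put
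\[
y_j=z_je^{i(1-\varepsilon)v_j},\qquad\cY_k=(j_n,\dots,j_{k+1};y_{V_k^c}).
\]
Then $\cY_s=\cZ_s$ and $\|v\|_\infty\le12\pi e^{-\lambda/8}$. The process $z$ does not depend on $s$ or $\varepsilon$.

\begin{Lem}\label{han}
Let $(X_j)_{j\in V_s}$ be finitely valued functions of $\alpha$ and $\cZ_s$. Then for $r\le k\le s$,
\[
\frac nsH(X_{V_s}\mid\cZ_s)\le\frac nkH(X_{V_k}\mid\cY_k)+\cJ .
\]
\end{Lem}

\begin{proof}
Let $k<i\le s$. Given $\alpha$ and $\cZ_i$, the index $j_i$ is uniform in $V_i$. So (E2) gives
\[
\frac1iH(X_{V_i}\mid\cY_i)\le\frac1{i-1}H(X_{V_{i-1}}\mid\cY_i,j_i).
\]
By (E3) and Lemma \ref{transport}, conditioning also on $y_{j_i}$ lowers the last entropy by at most $\E[\gamma_i\Ent\rho_i]$. Multiply by $n$ and sum over $i$.
\end{proof}

The following proposition is the main result of this section.

\begin{Prop}\label{key}
Assume \eqref{adm}, and put $\cR=m(\log L+b)+\cD$.
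\begin{itemize}
\item[(1)] If $r\le s\le n$ and $M\subset\supp\xi^s$ is a function of $\alpha$ and $\cZ_s$, then
\[
\frac nsH(M\mid\cZ_s)\le\frac ns\,\E[\lambda|M|]+\cJ+C\cR .
\]
\item[(2)] $H(\alpha)+\cJ\le m\,\E\lambda+C\cR$.
\end{itemize}
\end{Prop}

\begin{proof}
Step 1. We pass to the last set $V_r$. For $j\in V_r$ and $z\in\T^{V_r^c}$ define
\[
G_j(z)=\Big(\sum_\xi\xi_j^2\,8^{1-|\xi|}|P_\xi(z)|^2\Big)^{1/2},\qquad x_j(z)=\log\frac1{G_j(z)} .
\]
By Lemma \ref{grad}, $\sum_jG_j\le2$. Hence the weights $e^{-1}\prod_{j\in A}(G_j(y)/2)$, $A\subset V_r$, have sum at most $1$. Lemma \ref{han} and (E1) give
\[
\frac nsH(M\mid\cZ_s)\le\cJ+m+m\,\E\sum_{j\in M\cap V_r}(x_j(y)+\log2).
\]
Each $G_j$ is the norm of a Hilbert-valued polynomial of degree at most $m$. We average over $\varepsilon\in(0,1/L)$ and use Lemma \ref{stable}. With $x_j=x_j(z)$ we obtain
\begin{equation}\label{step1}
\frac nsH(M\mid\cZ_s)\le\cJ+m+m\,\E\sum_{j\in M\cap V_r}\big((1+\delta)(x_j+2)+1\big).
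\end{equation}

Step 2. We compare $x_j$ with $\lambda$. Apply Lemma \ref{dom} at time $r$ to
\[
\Phi(\xi,z)=\sum_{j\in\supp\xi}8^{-|\xi|}G_j(z)^{-1}e^{-|x_j(z)-\lambda_0|/2},
\]
where terms with $G_j(z)=0$ are omitted. We have $\sum_\xi\Phi|P_\xi|^2\le\sum_jG_je^{-|x_j-\lambda_0|/2}$, and the sum of this over all integers $\lambda_0$ is at most $11$. Therefore
\[
\E\sum_{j\in\supp\xi^r}e^{E_j}\le11,
\]
where
\[
E_j=x_j-\lambda-\tfrac12|x_j-\lambda|-b-|\xi^r|\log8+S_r-U_r .
\]
Put $T_j=\max(E_j,0)+b+3|\xi^r|+U_r+S_r^-\ge0$. Then
\[
x_j-\lambda-\tfrac12|x_j-\lambda|\le T_j-S_r^+ .
\]
Considering the two signs of $x_j-\lambda$, we get $x_j-\lambda\le2T_j-\frac23S_r^+$. Since $\delta\lambda=C\log L$ and $\delta\le1$, it follows that
\begin{equation}\label{step2}
(1+\delta)(x_j+2)+1\le\lambda+C\log L+4T_j-\tfrac23S_r^+ .
\end{equation}

Step 3. A given variable lies in $V_r$ with probability $1/m$, and two given variables do so with probability at most $1/m^2$. Hence $\E N_r\le1$ and $\E[N_r|\xi^r|]\le2$. Together with \eqref{moments} and \eqref{negative} this gives
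\[
m\,\E\sum_{j\in\supp\xi^r}(\log L+T_j)\le C\cR .
\]
Moreover, $m\,\E[\lambda|M\cap V_r|]=\frac ns\E[\lambda|M|]$. Inserting \eqref{step2} in \eqref{step1} and dropping $S_r^+$ proves (1).

For (2) take $s=n$ and $M=\supp\alpha$, and keep $S_r^+$. By \eqref{moments} it contributes at most $-\frac{16}3\cJ$. It remains to note that $H(\alpha)\le H(\supp\alpha)+m\log2$.
\end{proof}

\section{Few variables are hard}

The trivial bound $\cD\le2mL$ in Proposition \ref{key} leads to polynomial growth. We now show that $\cD$ is much smaller when the entropy is nearly maximal. The reason is that a hard variable contributes only about $\lambda/2$ to the entropy, and by Proposition \ref{key}(1) the other variables cannot make up the difference.

\begin{Prop}\label{hard}
Let $B$ be sufficiently large. Suppose that \eqref{adm} holds with a constant $\lambda$ and $b=2\log\lambda$, and that $H(\alpha)\ge m\lambda-3m\log\lambda$. Then $\cD\le Cm\log L$.
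\end{Prop}

\begin{proof}
Put $\cR'=m\log\lambda+\cD$, so that $\cR\le3\cR'$. Proposition \ref{key}(2) gives
\begin{equation}\label{J}
\cJ\le C\cR',\qquad H(\alpha)\le Cm\lambda .
\end{equation}

Step 1. Let $f_k$ be the probability that step $k$ is hard. We claim that
\begin{equation}\label{count}
\sum_kf_k\le e^{\lambda/2}.
\end{equation}
In a step that is not void, \eqref{psi} shows that the conditional mean of $\log|P_{\xi^{k-1}}(z)|^2$ is at least $\log\|\psi\|_p^2$. By \eqref{We} this is at least $\log|P_{\xi^k}(z)|^2-3\alpha_{j_k}$. If the step is hard and $\alpha_{j_k}=0$, then by \eqref{Bu} it is at least
\[
\log|P_{\xi^k}(z)|^2+\tfrac12(m+1)^{-8}e^{-\lambda/4}.
\]
The steps that are not void come first, and $|P_\xi|\le1$. So the total expected increase during these steps is at most
\[
\E\log|c_\alpha|^{-2}\le H(\alpha)+\lambda+b\le Cm\lambda .
\]
At most $m$ steps have $\alpha_{j_k}\ne0$. Thus $\sum f_k\le m+Cm\lambda(m+1)^8e^{\lambda/4}$, which implies \eqref{count} for $B$ large.

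Step 2. Put $h_k=\frac nkH(\xi^k\mid\cZ_k)$. We show that for $r\le k\le n$,
\begin{equation}\label{lower}
h_k\ge m\lambda-C\cR'-C\lambda\frac nk .
\end{equation}
Take the starting time $s=n$. By Lemma \ref{han} and \eqref{J},
\[
\frac nkH(\xi^k\mid\cY_k)\ge m\lambda-C\cR' .
\]
Use (E1) with the weight $\frac12$ for $\xi=0$ and the weights $\frac12|P_\xi(y)|^2$ for $\xi\ne0$. Then average over $\varepsilon$ and apply Lemma \ref{stable} to $P_{\xi^k}$. This gives
\[
m\lambda-C\cR'\le(1+\delta)\frac nk\Big(C+\E\big[1_{\{\xi^k\ne0\}}\log|P_{\xi^k}(z)|^{-2}\big]\Big).
\]
Let $\pi(\cdot\mid z)$ be the law of $\xi^k$ given $\cZ_k$. Apply Lemma \ref{dom} to $\Phi=\pi(\xi\mid z)|P_\xi(z)|^{-2}$ on the set where $\xi\ne0$ and $P_\xi(z)\ne0$, and to $\Phi=0$ elsewhere. The right side in that lemma is at most $e^{\lambda+b}$. Using $t\le e^t$, we obtain
\[
\E\big[1_{\{\xi^k\ne0\}}\log|P_{\xi^k}(z)|^{-2}\big]\le H(\xi^k\mid\cZ_k)+\lambda+b+1+\E[N_kU_k]+\E S_k^- .
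\]
Now \eqref{lower} follows from \eqref{moments}, \eqref{negative} and $\delta\lambda=C\log L$.

Step 3. We bound the entropy of each coordinate given the others. Put
\[
\Lambda_k=k\,H(\alpha_{j_k}\mid\xi^{k-1},\cZ_k,j_k),\qquad d_k=\E\big[\alpha_{j_k}1_{\{\text{step $k$ hard}\}}\big].
\]
Conditionally on $\cZ_k$, apply Lemma \ref{loo} to $\xi^k$ with $\tau=e^{-\lambda/2}$, where $\phi_j$ indicates that $j$ is hard at time $k$. Since $\lambda$ is constant, $\phi_j$ is a function of $\alpha_{V_k\setminus j}$. We have
\[
\E\sum_j\phi_j\alpha_j=kd_k,\qquad\E\sum_j\phi_j=kf_k,\qquad\E|M|\le\frac{km}n-kd_k .
\]
Estimating $H(M\mid\cZ_k)$ by Proposition \ref{key}(1) with $s=k$, we find
\begin{equation}\label{upper}
\frac nk\Lambda_k\le m\lambda-\frac\lambda2\,nd_k+2e^{-\lambda/2}nf_k+C\cR'+\frac nk .
\end{equation}

Step 4. The chain rule and (E3) give
\[
H(\xi^k\mid\cZ_k)-H(\xi^{k-1}\mid\cZ_{k-1})\le\frac{\Lambda_k}k+\E\Ent\rho_k .
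\]
Multiply by $n/(k-1)$ and sum over $r<k\le n$. Since $\Ent\rho_k\le L\gamma_k\Ent\rho_k$, we obtain
\[
h_n-h_r+\sum_k\frac{h_k}{k-1}\le\sum_k\frac1{k-1}\cdot\frac nk\Lambda_k+L\cJ .
\]
Here $h_n=H(\alpha)\ge m\lambda-3\cR'$. Also $h_r\le m\lambda+C\cR'$, by Proposition \ref{key}(1) with $s=r$ and $M=\supp\xi^r$, together with (E1).

Insert \eqref{lower} and \eqref{upper}. The terms $m\lambda$ cancel, and
\[
\sum_k\frac{nd_k}{k-1}=\cD,\qquad\sum_k\frac1{k-1}\le2L,\qquad\sum_k\frac n{k(k-1)}\le m,\qquad\frac n{k-1}\le m .
\]
With \eqref{J} and \eqref{count} we arrive at
\[
\frac\lambda2\,\cD\le CL(m\log\lambda+\cD)+Cm\lambda .
\]
Since $\lambda\ge BL$, the term $CL\cD$ is absorbed on the left for $B$ large. We fix such a $B$. Then $\cD\le Cm+CmL\lambda^{-1}\log\lambda\le Cm\log L$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{mainII}}

Let $\|P\|_\infty=1$ and $q=\frac{2m}{m+1}$.

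\vspace{2mm}
\noindent{\bf (1) Proof of Theorem \ref{main}.} By \eqref{BH} we may assume that $m$ is large. Let $E$ be the set of all $\alpha$ with $0<|c_\alpha|\le m^{-(B+1)m}$. We first show that
\begin{equation}\label{claim}
F\subset E,\quad1\le Z:=\sum_{\alpha\in F}|c_\alpha|^q\le m\quad\Longrightarrow\quad Z\le L^C .
\end{equation}
On $F$ define the probability $\nu(\alpha)=|c_\alpha|^q/Z$, and put $\lambda(\alpha)=\lceil\log(\nu(\alpha)/|c_\alpha|^2)\rceil$. Then
\[
\lambda(\alpha)\ge\frac2{m+1}\log\frac1{|c_\alpha|}-\log Z\ge BL
\]
and
\begin{equation}\label{identity}
\log\frac1{\nu(\alpha)}=m\log\frac{\nu(\alpha)}{|c_\alpha|^2}+(m+1)\log Z\ge m(\lambda(\alpha)-1)+m\log Z .
\end{equation}
Call an integer $\lambda_0$ frequent if $\nu(\lambda=\lambda_0)\ge\lambda_0^{-2}$. The other values have total probability at most $1/2$. Let $\nu'$ be $\nu$ conditioned on $\lambda$ being frequent. Since $\nu'\le2\nu$, it satisfies \eqref{adm} with $b=1$.

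For a frequent $\lambda_0$, the law of $\alpha$ given $\lambda=\lambda_0$ is at most $\lambda_0^2\nu$. So it satisfies \eqref{adm} with $b=2\log\lambda_0$, and by \eqref{identity} its entropy is at least $m\lambda_0-3m\log\lambda_0$. Thus Proposition \ref{hard} applies to it.

The restriction process for $\nu'$, conditioned on $\lambda=\lambda_0$, is the process for this conditional law. Averaging over $\lambda_0$, we get $\cD\le Cm\log L$ for $\nu'$. Now \eqref{identity} and Proposition \ref{key}(2) give, for $\alpha$ with law $\nu'$,
\[
m\,\E\lambda-m+m\log Z-\log2\le H(\alpha)\le m\,\E\lambda+Cm\log L .
\]
This proves \eqref{claim}.

For large $m$ we have $L^C<m-1$. Each term $|c_\alpha|^q$ is at most $1$. So if the sum over $E$ exceeded $m$, some $F\subset E$ would have $m-1\le Z\le m$, contrary to \eqref{claim}. Hence $\sum_E|c_\alpha|^q\le L^C$, and the theorem follows because $q\ge1$. $\Box$

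\vspace{2mm}
\noindent{\bf (2) Proof of Theorem \ref{mainII}.} Let $C$ be the constant of Theorem \ref{main}. Since $2-q=2/(m+1)$,
\[
\sum_{|c_\alpha|>m^{-Cm}}|c_\alpha|^q\le m^{2C}\|P\|_2^2 .
\]
As $1\le q\le2$ and $\|P\|_2\le1$, the $q$th root of this sum is at most $m^{2C}\|P\|_2$. Add the estimate of Theorem \ref{main}. $\Box$

\vspace{3mm}
We close by recording where the argument stops.

\begin{remark}
The smallness of the coefficients enters through the condition $\lambda\ge B\log m$. In Lemma \ref{stable} it makes the rotations much smaller than $1/m$. In Proposition \ref{hard} it ensures that the entropy saved by a hard variable outweighs the information revealed over all $\log m$ scales. Extending Theorem \ref{main} to all coefficients would require a different treatment of the hard variables.
\end{remark}

\end{document}
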